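\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}

\title{Global Well-posedness for Master Equations of Mean Field Games of Controls with Controlled Common Noise}
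\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the master equation of a displacement monotone mean field game of controls has a unique classical solution on every time horizon when the players control the drift, the idiosyncratic volatility and the volatility of the common noise. The dynamics are affine in the control, both noises may degenerate, and the running cost is nonseparable. All assumptions concern the primitive data, and one of them keeps the equilibrium volatility bounded. The main step shows that the response of the equilibrium control to its initial data cannot concentrate in time. This turns the $L^2$ stability given by monotonicity into Lipschitz continuity of the equilibrium feedback.
\end{abstract}

\noindent\textbf{MSC codes.} 35R15, 49N80, 60H30, 91A16, 93E20

\section{Introduction}
Mean field games (MFG), introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe Nash equilibria among a continuum of small players. When the equilibrium is unique, the value of a player is a function of time, the player's state and the law of the population. This function is expected to solve Lions' master equation. Classical solutions produce equilibria in feedback form and are a main tool in the study of large finite games; see \cite{CDLL,CD,CCD}.

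In a mean field game of controls (MFGC) the costs depend on the joint law of states and controls \cite{GV,CL}. We consider such games with state equation
\begin{equation}\label{state}
dX_s=b(s,a_s)\,ds+\sigma(s,a_s)\,dB_s+\sigma^0(s,a_s)\,dB^0_s ,
\end{equation}
where $B$ is the idiosyncratic noise, $B^0$ is the common noise, and $b$ and $\Sigma:=(\sigma,\sigma^0)$ are affine in the control $a$. Thus each player chooses an exposure to the common risk, as in portfolio problems. For a running cost $L$ and a terminal cost $G$, the master equation for the value $V(t,x,\mu)$ and the feedback $\theta(t,x,\mu)$ is
\begin{equation}\label{ME}
\left\{\begin{aligned}
&\partial_tV+\min_a h^{V,\theta}(t,x,\mu;a)+\cM^\theta V=0,\qquad V(T,x,\mu)=G(x,\mu),\\
&\theta(t,x,\mu)\in\operatorname*{argmin}_a h^{V,\theta}(t,x,\mu;a).
\end{aligned}\right.
\end{equation}
Here $\rho^\theta:=(id,\theta(t,\cdot,\mu))\#\mu$, $b^\theta(y):=b(t,\theta(t,y,\mu))$, and likewise for $\Sigma^\theta$ and $\sigma^{0,\theta}$. With the arguments $(t,x,\mu)$ of $V$ omitted,
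\[
\begin{aligned}
h^{V,\theta}(t,x,\mu;a):={}&L(t,x,a,\rho^\theta)+b(t,a)\cdot\partial_xV+\tfrac12\Sigma(t,a):\partial_{xx}V\,\Sigma(t,a)\\
&+\sigma^0(t,a):\int\partial_\mu\partial_xV(y)\,\sigma^{0,\theta}(y)\,\mu(dy),\\
\cM^\theta V:={}&\int\Big[\partial_\mu V(y)\cdot b^\theta(y)+\tfrac12\Sigma^\theta(y):\partial_y\partial_\mu V(y)\,\Sigma^\theta(y)\Big]\mu(dy)\\
&+\frac12\iint\sigma^{0,\theta}(y):\partial_{\mu\mu}V(y,y')\,\sigma^{0,\theta}(y')\,\mu(dy)\mu(dy').
\end{aligned}
\]
The equation is degenerate and fully nonlinear. Its second order coefficients depend on $\partial_{xx}V$ and $\partial_\mu\partial_xV$ through a nonlocal fixed point.

For uncontrolled volatility there is a well developed global theory. Displacement monotonicity goes back to \cite{Ahuja}. It gives classical solutions for standard MFG with nonseparable Hamiltonians \cite{GMMZ}, including the case of degenerate noise \cite{BMM}. For MFGC, its propagation was proved in \cite{MZprop}. Our starting point is the work of Liu--Liu--Mou--Sun \cite{LLMS}, who obtained global classical solutions under Lasry--Lions or displacement $\lambda$-monotonicity, with hypotheses on a Hamiltonian that incorporates the fixed point. Jackson--M\'esz\'aros \cite{JM} obtained them with hypotheses only on the primitive data. See also \cite{FP}, and \cite{LLMW} for weak solutions. In \cite{LLMS,JM} both volatilities are constant and the idiosyncratic noise is nondegenerate.

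Much less is known under volatility control. Jackson--Tangpi \cite{JT} constructed unique equilibria of displacement monotone games with controlled common noise and proved convergence of open-loop Nash equilibria, by a method that avoids the master equation. Bensoussan--Huang--Tang--Yam \cite{BHTY} also construct equilibria with controlled diffusion, but their classical solution of the master equation requires an uncontrolled one. Mou--Zhang--Zhou developed a local theory \cite{MZZlocal}. They also proved global well-posedness \cite{MZZ} for separable, Lasry--Lions monotone data, without common noise or interaction through controls. For the displacement case they proposed a strictly stronger second order monotonicity condition and left well-posedness for future work. In the absence of any mean field, Li--Yu \cite{LY} obtained classical solutions of the Bellman equation of linear-convex control problems.

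The difficulty for games is that one more derivative is needed. Monotonicity gives first derivatives of the equilibrium control with respect to the initial data, in $L^2(ds\otimes\PP)$. This suffices for $\partial_{xx}V$ and $\partial_\mu\partial_xV$. However, $\partial_{\mu\mu}V$ and $\partial_y\partial_\mu V$ involve second derivatives of the equilibrium, whose equations have sources that are quadratic in the first derivatives. When the volatility is controlled, the control depends on the integrand of a martingale representation, for which there is no general estimate in $L^4(ds\otimes\PP)$. We proceed in three steps.
\begin{itemize}
\item[Step 1:] Construct $U=\partial_xV$ on $[0,T]$ and show that it is monotone and of class $\cC^1$. Here we adapt the monotonicity method of \cite{PW,JT} and the pointwise representation of Lions derivatives of \cite{MZ,GMMZ,LLMS}.
\item[Step 2:] Near a time $\tau$ where the derivatives of $U$ might cease to be Lipschitz, show that the difference of two equilibrium controls has little energy. Among many widely separated time scales after $\tau$, one must carry little energy. Monotonicity transfers this smallness to all finer scales.
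\item[Step 3:] Deduce fourth moment bounds, and from them an inequality in which the Lipschitz constant of the derivatives of $U$ can be absorbed. Then differentiate once more.
\end{itemize}

Our main contributions are the following.
\begin{itemize}
\item We prove that \eqref{ME} has a unique classical solution for every $T$ and in every dimension (Theorem \ref{main}). To our knowledge, this is the first global result with controlled common noise beyond explicitly solvable models.
\item For the games considered here, ordinary displacement monotonicity suffices: the second order condition of \cite{MZZ} is not needed.
\item We assume no nondegeneracy and nothing about the fixed point. Even for constant volatility, this removes the nondegeneracy required in the displacement monotone results of \cite{LLMS,JM}, for affine dynamics.
\end{itemize}
We do not treat nonconvex Lasry--Lions monotone data or unbounded equilibrium volatilities, and our bounds on third order derivatives are not explicit.

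Section 2 describes the game and the assumptions. Sections 3 and 4 carry out Steps 1 and 2. Section 5 contains the Lipschitz estimate, and Section 6 proves global well-posedness.

\section{Preliminaries}
\subsection{The probability spaces and function spaces}
Fix $T>0$. Let $(\Omega_0,\PP_0)$ and $(\Omega_1,\PP_1)$ be the canonical spaces of the Brownian motions $B^0$ and $B$, of any finite dimensions. Put $\PP=\PP_0\otimes\PP_1$ and $\bB=(B,B^0)$, and let $(\mathcal F_s)$ be the augmented filtration of $\bB$. We write $\E_s=\E[\,\cdot\,|\mathcal F_s]$, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. If $\zeta=\zeta(\omega^0,\omega^1)$, then $\tilde\zeta=\zeta(\omega^0,\tilde\omega^1)$ is a copy with independent idiosyncratic noise, and $\tilde\E$ integrates $\tilde\omega^1$ only.

The Wasserstein distances are $W_1,W_2$, and $|\mu|_q^q=\int|x|^q\mu(dx)$. Continuity on $\cP_2$ refers to $W_2$. Initial states are carried by a separate \emph{label space}, that is, a probability space $(\Lambda,\pi)$ with some $\xi\in L^2(\pi;\R^d)$. A \emph{population} is a measurable family of processes indexed by $\Lambda$. Its \emph{conditional law} is its law under $\pi\otimes\PP_1$ for fixed $\omega^0$.

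Let $\Phi(t,x,\mu)$ take values in a Banach space $E$, with $x$ in a Euclidean space. We write $\Phi\in\cC^1(E)$ if $\Phi$ is continuous and there are jointly continuous maps $\partial_x\Phi(t,x,\mu)$ and $\partial_\mu\Phi(t,x,\mu,y)$, of at most linear growth in $(|x|,|y|,|\mu|_2)$, such that
\begin{equation}\label{C1}
\frac{d}{d\eps}\Big|_{\eps=0}\Phi(t,x+\eps e,\cL_{\xi+\eps\eta})=\partial_x\Phi(t,x,\mu)e+\int\partial_\mu\Phi(t,x,\mu,\xi)\eta\,d\pi
\end{equation}
for all $e$ and all $\xi,\eta\in L^2(\pi)$ with $\cL_\xi=\mu$. If $E$ is finite dimensional, we omit it; then $\partial_\mu$ is the Lions derivative. We write $\cC^1_b$ if the derivatives, but not necessarily $\Phi$, are bounded. Such a function is Lipschitz in $x$ and $W_1$-Lipschitz in $\mu$. Finally, $\Phi\in\cC^2$ means that $\Phi,\partial_x\Phi,\partial_\mu\Phi\in\cC^1$, with $y$ regarded as a further spatial variable.

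\subsection{Mean field games of controls}
The state is $x\in\R^d$, the control is $a=(\alpha,\gamma)\in\R^k$, and $z=(x,a)$. Either component of $a$ may be absent. The functions $b(t,a)$ and $\Sigma(t,a)$ are continuous in $t$ and affine in $a$, and $\Sigma$ does not depend on $\alpha$. Their linear parts are $b_a$ and $\Sigma_a$.

Let $\cA$ be the Hilbert space of progressively measurable controls in $L^2(ds\otimes\PP)$. Let $\cA_t$ consist of those vanishing on $[0,t)$. The \emph{trajectory} from $(t,x)$ with control $a\in\cA_t$ is $\Xi=(X,a)$, where $X$ solves \eqref{state} with $X_t=x$. By convention $a_T=0$. Given a $B^0$-adapted flow $\rho_s\in\cP_2(\R^{d+k})$ with state marginals $\mu_s$, the cost is
\[
\mathcal J(t,x;\rho,a)=\E\Big[\int_t^TL(s,\Xi_s,\rho_s)\,ds+G(X_T,\mu_T)\Big].
\]

\begin{definition}
A mean field equilibrium (MFE) at $(t,\mu)\in[0,T]\times\cP_2(\R^d)$ is a family $(a^x)_x\in L^2(\mu;\cA_t)$ such that $a^x$ minimizes $\mathcal J(t,x;\rho,\cdot)$ for $\mu$-a.e.\ $x$, where $\rho$ is the conditional law of the corresponding trajectories on the label space $(\R^d,\mu)$. If it is unique, the value function is $V(t,x,\mu):=\inf_a\mathcal J(t,x;\rho,a)$, $x\in\R^d$.
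\end{definition}

\subsection{The master equation}
We call a feedback $\theta(t,x,\mu)$ \emph{regular} if it is continuous, it is Lipschitz in $x$ and $W_2$-Lipschitz in $\mu$ uniformly in $t$, and $\Sigma^\theta$ is bounded. The McKean--Vlasov equation obtained from \eqref{state} by setting $a_s=\theta(s,X_s,\mu_s)$ then has a unique strong solution.

\begin{definition}
A classical solution of the master equation is a pair $(V,\theta)$ such that $V\in\cC^2$, $\partial_tV$ exists and is continuous, $\theta$ is regular, and \eqref{ME} holds at every point.
\end{definition}

We use It\^o's formula for conditional laws \cite[Vol.~II, Section 4.3]{CD} in the following form. Let a population follow a regular feedback $\theta$, with conditional law $\rho$ and state marginals $\mu_s$. Let $(X,a)$ be a trajectory with $\Sigma(s,a_s)$ bounded. If $\varphi\in\cC^2$ has a continuous time derivative, then
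\begin{equation}\label{Ito}
\varphi(s,X_s,\mu_s)-\int_t^s\Big[\big(\partial_t\varphi+h^{\varphi,\theta}(\cdot\,;a_r)+\cM^\theta\varphi\big)(r,X_r,\mu_r)-L(r,X_r,a_r,\rho_r)\Big]dr
\end{equation}
is a local martingale. It is a true martingale, because the volatilities are bounded and the first derivatives of $\varphi$ have linear growth.

\subsection{Monotonicity and main assumptions}
\begin{assumption}\label{Areg}
$L,G\in\cC^1$ and $\partial_zL,\partial_\rho L,\partial_xG,\partial_\mu G\in\cC^1_b$. The first derivatives of $\partial_zL$ and of $\partial_xG$ also belong to $\cC^1_b$.
\end{assumption}

\begin{assumption}\label{Amon}
For all $t$ and all square integrable $\zeta=(\xi,a)$ and $\zeta'=(\xi',a')$,
\begin{align}
\E\big[(\partial_xG(\xi,\cL_\xi)-\partial_xG(\xi',\cL_{\xi'}))\cdot(\xi-\xi')\big]&\ge0,\notag\\
\E\big[(\partial_zL(t,\zeta,\cL_\zeta)-\partial_zL(t,\zeta',\cL_{\zeta'}))\cdot(\zeta-\zeta')\big]&\ge0.\label{monL}
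\end{align}
Moreover, there is $\kappa>0$ such that the left side of \eqref{monL} is at least $\kappa\E|a-a'|^2$ whenever $\xi=\xi'$.
\end{assumption}

\begin{assumption}\label{Avol}
(i) $\partial_\gamma L(t,x,\alpha,0,\rho)$ is bounded over all $t,x,\alpha$ and all $\rho$ concentrated on $\{\gamma=0\}$.\\
(ii) Either $b$ does not depend on $\gamma$, or $\partial_xL$ and $\partial_xG$ are bounded.
\end{assumption}

These assumptions are in force throughout. The letter $C$ denotes constants that depend only on $T$ and the data.

\begin{remark}\label{rem}
(i) The inequalities of Assumption \ref{Amon} also hold for deterministic points, with the measure frozen. Indeed, let $(\zeta,\zeta')=(z,z')$ on an event of probability $w$, and let $\zeta=\zeta'$ have law $\rho$ on its complement. Divide by $w$ and let $w\to0$. In particular, $L$ is convex in $z$ and $G$ is convex in $x$.

(ii) Assumption \ref{Avol} serves only to bound the equilibrium volatility. It is void if $\gamma$ is absent.

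(iii) For an example without smallness, take $b=\alpha$, $\Sigma=\gamma$ and
\[
L(z,\rho)=\tfrac12|a|^2+\phi(z)+\int\psi(z-z')\,\rho(dz'),
\]
where $\phi,\psi$ are smooth and convex with bounded derivatives of orders one to three, and $\psi$ is even. For $d=1$ one may take $G(x,\mu)=x^2+\sin x\int\cos y\,\mu(dy)$. By \cite[Section 2.3]{MZZ}, this $G$ is displacement monotone but not second order displacement monotone.
\end{remark}

\section{The equilibrium and propagation of the monotonicity}
\subsection{Existence, uniqueness and stability}
We treat the terminal cost as a running cost at time $T$. Put $\fm=ds+\delta_T$. Let $F_s=L(s,\cdot,\cdot)$ for $s<T$, and let $F_T(z,\rho)=G(x,\Pi\#\rho)$, where $\Pi(x,a)=x$. Set $f=\partial_zF$.

Let $\HH^q$ be the space of progressively measurable $\R^{d+k}$-valued processes in $L^q(\fm\otimes\PP)$, and put $\HH=\HH^2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\fm\otimes\PP)$. Every process attached to a problem that starts at $t$, including coefficients evaluated along trajectories, is set to zero on $[0,t)$.

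Define the bounded operator $I:\cA\to\HH$ by
\[
(I\varphi)_s=\Big(\int_0^sb_a\varphi_r\,dr+\int_0^s\Sigma_a\varphi_r\,d\bB_r,\ \varphi_s\Big).
\]
For $g=(g_1,g_2)\in\HH$, It\^o's product rule gives
\begin{equation}\label{adj}
I^*g=g_2+b_a^\top Y+\Sigma_a^*Z,\qquad Y_s=\E_s\int_{[s,T]}g_1\,d\fm,\qquad dY=-g_1\,ds+Z\,d\bB .
\end{equation}
The operators $I_t^*:=\mathbf 1_{[t,T]}I^*$ are strongly continuous in $t$. The cost is convex in the control, so a trajectory from $(t,x)$ is optimal for $\rho$ if and only if
\begin{equation}\label{E}
I_t^*f(\Xi,\rho)=0.
\end{equation}

\begin{lemma}\label{solve}
Fix $t$ and a label space.

(i) There is a unique population of trajectories $\Xi$ from $(t,\xi)$, with controls in $L^2(\pi;\cA_t)$, that solves \eqref{E} with $\rho$ equal to its conditional law. For each $x$ there is a unique trajectory $\Xi^x$ from $(t,x)$ that solves \eqref{E} with this $\rho$.

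(ii) Let $\hat\Xi$ be any population of trajectories from $(t,\xi)$, with conditional law $\hat\rho$. Let $\hat\Xi^x$ be any trajectory from $(t,x)$. Define their residuals $\varrho=I_t^*f(\hat\Xi,\hat\rho)$ and $\varrho^x=I_t^*f(\hat\Xi^x,\hat\rho)$. Then
\begin{equation}\label{res}
\|\hat\Xi-\Xi\|_{L^2(\pi;\HH)}\le C\|\varrho\|_{L^2(\pi;\cA)},\qquad
\|\hat\Xi^x-\Xi^x\|\le C\big(\|\varrho^x\|+\|\varrho\|_{L^2(\pi;\cA)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Consider two populations from $(t,\xi)$, each evaluated with its own conditional law, and let $\Delta$ denote differences. By Assumption \ref{Amon}, $q(s):=\int\E[\Delta f_s\cdot\Delta\Xi_s]\,d\pi\ge0$. Put $n(s)=\int\E|\Delta a_s|^2d\pi$. The last part of that assumption and the Lipschitz continuity of $f$ give, for $s<T$,
\[
q(s)\ge\frac\kappa2n(s)-C\int\E|\Delta X_s|^2d\pi\ge\frac\kappa2n(s)-C\int_t^sn(r)\,dr .
\]
Hence $\int q\,d\fm\ge\int_t^Te^{-\beta s}q\,ds\ge(\frac\kappa2-\frac C\beta)\int_t^Te^{-\beta s}n\,ds$ for every $\beta>0$. Taking $\beta$ large shows that the map from controls to residuals is strongly monotone on $L^2(\pi;\cA_t)$. It is also Lipschitz, so it is a bijection with Lipschitz inverse. By Remark \ref{rem}(i), the same holds on $\cA_t$ for one agent facing a fixed flow. Both assertions follow.
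\end{proof}

Thus the MFE is unique. For $p=(t,x,\mu)$, let $\rho^{t,\mu}$ and $\Xi^p=(X^p,a^p)$ be the solutions obtained from the label space $(\R^d,\mu)$. On any other label space with $\cL_\xi=\mu$, the solution is $\Xi^{t,\xi,\mu}$, by uniqueness. When $(t,\mu)$ is fixed we write $\Xi^x$, $\rho_s$, and $\mu_s=\Pi\#\rho_s$. For two points \emph{with the same time} put
\[
|p-p'|:=|x-x'|+W_1(\mu,\mu').
\]
Let $(Y^p,Z^p)$ be given by \eqref{adj} with $g=f(\Xi^p,\rho^{t,\mu})$, and define
\[
U(p):=\E\int\Pi f(\Xi^p,\rho^{t,\mu})\,d\fm .
\]
In particular $U(T,\cdot,\cdot)=\partial_xG$.

\begin{proposition}\label{basic}
(i) The map $p\mapsto\Xi^p\in\HH$ is continuous, $\|\Xi^p\|\le C(1+|x|+|\mu|_1)$, and
\begin{equation}\label{L2}
\|\Xi^p-\Xi^{p'}\|+\big\|\sup_s|X^p_s-X^{p'}_s|\big\|_2+\|W_1(\rho^{t,\mu},\rho^{t,\mu'})\|+|U(p)-U(p')|\le C|p-p'| .
\end{equation}
(ii) $\Xi^p$ depends only on the increments of $\bB$ after $t$. For $s\ge t$ we have the flow property
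\[
\Xi^p=\Xi^{s,y,m}\big|_{y=X^p_s,\,m=\mu_s}\ \text{ on }[s,T],\qquad Y^p_s=U(s,X^p_s,\mu_s).
\]
(iii) For all $t$ and all $\xi,\xi'\in L^2(\pi)$,
\begin{equation}\label{monU}
\int\big(U(t,\xi,\cL_\xi)-U(t,\xi',\cL_{\xi'})\big)\cdot(\xi-\xi')\,d\pi\ge0.
\end{equation}
Moreover, $U(t,\cdot,\mu)$ is monotone on $\R^d$.
\end{proposition}
\begin{proof}
(i) Suppose first that $\mu=\mu'$. The control $a^{p'}$, used from $x$, has residual at most $C|x-x'|$. This gives \eqref{L2} in that case.

Next let $\pi$ be a $W_1$-optimal coupling of $\mu$ and $\mu'$. Let $\hat\rho$ be the conditional law of $(\Xi^{t,y,\mu'})_y$ on the label space $(\R^d,\mu)$. By Minkowski's inequality,
\[
\|W_1(\hat\rho,\rho^{t,\mu'})\|\le\int\|\Xi^{t,y,\mu'}-\Xi^{t,y',\mu'}\|\,\pi(dy,dy')\le CW_1(\mu,\mu').
\]
So the residual of $\Xi^{t,y,\mu'}$ in the problem at $(t,\mu)$ is at most $CW_1(\mu,\mu')$ for every $y$. Now \eqref{res} and Doob's inequality give \eqref{L2}.

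The growth bound follows by using the zero control in \eqref{res} at $(t,0,\delta_0)$. If $t_n\to t$, the controls $a^{t,y,\mu}\mathbf 1_{[t_n,T]}$ have residuals tending to zero in the problem at $(t_n,\mu)$, for each $y$ and in $L^2(\mu)$. This gives continuity in $t$.

(ii) Solve the problem in the filtration generated by the increments after $t$. By \eqref{adj}, the result also solves \eqref{E} in the full filtration, which proves the first claim. Now freeze the noise up to time $s$. By \eqref{adj}, equation \eqref{E} still holds on $[s,T]$ for almost every frozen path. For almost every frozen common path, we thus have a solution of the problem at time $s$ with labels $(y,\omega^1|_{[0,s]})$ and initial states $X^y_s$. Uniqueness gives the flow property.

(iii) The two equilibrium populations satisfy $\Delta\Xi=(\Delta\xi,0)+I\Delta a$ on $[t,T]$. By \eqref{E}, the left side of \eqref{monU} equals $\int\langle\Delta f,\Delta\Xi\rangle\,d\pi$, which is nonnegative. The last claim follows as in Remark \ref{rem}(i).
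\end{proof}

\subsection{Representation of the first derivatives}
For fixed $(t,\mu)$ define operators on $\HH$ by
\[
(A^x\zeta)_s=\partial_zf_s(\Xi^x_s,\rho_s)\zeta_s,\qquad
(K^{x,y}\zeta)_s=\tilde\E\big[\partial_\rho f_s(\Xi^x_s,\rho_s,\tilde\Xi^y_s)\tilde\zeta_s\big].
\]
We write $A^p,K^{p,y}$ when $(t,\mu)$ varies. Their coefficients are bounded, and by Proposition \ref{basic}(i) they are continuous in measure as functions of $(p,y)$. Hence these operators are uniformly bounded and strongly continuous.

\begin{lemma}\label{linear}
Let $\iota\in\{0,1\}$. Let $g^x=g(t,x,\mu,w)\in\HH$ be bounded and continuous, where $w$ is a Euclidean parameter. There is a unique bounded continuous map $v^x=v(t,x,\mu,w)\in I\cA_t$ with
\begin{equation}\label{Lin}
I_t^*\Big[A^xv^x+\iota\int K^{x,y}v^y\,\mu(dy)+g^x\Big]=0\qquad\text{for all }x .
\end{equation}
We denote it by $\sS_\iota g$. For fixed $(t,\mu,w)$, we have $\sup_x\|v^x\|\le C\sup_x\|g^x\|$. The residual estimate \eqref{res} also holds for this equation, on every label space.
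\end{lemma}
\begin{proof}
The linear maps involved are G\^ateaux derivatives of the strongly monotone maps in Lemma \ref{solve}. They are therefore bounded and coercive, with the same constants. We solve first for the population and then for each $x$. This gives uniqueness, the estimates, and continuity in $x$.

Let $(t_n,\mu_n,w_n)\to(t,\mu,w)$, and write $v^x=I\varphi^x$ for the solution at the limit. Insert $I(\varphi^x\mathbf 1_{[t_n,T]})$ in the $n$-th equation. The residuals are uniformly bounded. By strong continuity they tend to zero locally uniformly in $x$, hence also in $L^2(\mu_n)$. The residual estimate gives joint continuity.
\end{proof}

Working column by column, define
\[
J^x:=(\mathrm{Id},0)+\big(\sS_0[A(\mathrm{Id},0)]\big)^x,\qquad \Gamma^{\cdot,y}:=\sS_1[K^{\cdot,y}J^y].
\]
Thus
\begin{equation}\label{JG}
I_t^*A^xJ^x=0,\qquad I_t^*\Big[A^x\Gamma^{x,y}+\int K^{x,w}\Gamma^{w,y}\mu(dw)+K^{x,y}J^y\Big]=0 .
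\end{equation}

\begin{proposition}\label{first}
We have $\Xi\in\cC^1_b(\HH)$, with $\partial_x\Xi=J^x$ and $\partial_\mu\Xi(y)=\Gamma^{x,y}$. Moreover $U\in\cC^1_b$, and
\begin{equation}\label{DU}
\begin{gathered}
\partial_xU=\E\int\Pi A^xJ^x\,d\fm,\\
\partial_\mu U(y)=\E\int\Pi\Big[A^x\Gamma^{x,y}+\int K^{x,w}\Gamma^{w,y}\mu(dw)+K^{x,y}J^y\Big]d\fm .
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Take $e,\xi,\eta$ as in \eqref{C1}, and put $\zeta^{x,e}=J^xe+\int\Gamma^{x,\xi}\eta\,d\pi$. The population $\Xi^\xi+\eps\zeta^{\xi,\eta}$ consists of trajectories from $(t,\xi+\eps\eta)$. Let $\rho^\eps$ be its conditional law. By dominated convergence,
\[
\frac1\eps\Big(f(\Xi^x+\eps\zeta^{x,e},\rho^\eps)-f(\Xi^x,\rho)\Big)\longrightarrow A^x\zeta^{x,e}+\int K^{x,\xi}\zeta^{\xi,\eta}\,d\pi\qquad\text{in }\HH,
\]
and the quotients have norm at most $C(|e|+\int|\eta|\,d\pi)$. By \eqref{JG}, $I_t^*$ annihilates the limit. So the residuals in the problem at $(t,\cL_{\xi+\eps\eta})$ are $o(\eps)$, for the tagged agent and in $L^2(\pi)$. Now \eqref{res} gives \eqref{C1} for $\Xi$, and \eqref{DU} follows. The derivatives are bounded and continuous by Lemma \ref{linear}.
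\end{proof}

\subsection{The equilibrium feedback}
For $\ell\ge0$ define
\[
N_\ell(t):=\sup\frac{|\partial_xU(p)-\partial_xU(p')|+|\partial_\mu U(p,y)-\partial_\mu U(p',y')|}{|p-p'|+|y-y'|+\ell},\qquad N:=N_0=\sup_{\ell>0}N_\ell,
\]
where $(p,y)\ne(p',y')$ and $p,p'$ have time $t$. So far we know that $N_\ell\le C/\ell$ and $N(T)<\infty$.

For given $(t,\mu)$, consider the following equation for a function $\theta:\R^d\to\R^k$ that is square integrable under $\mu$: for all $x$,
\begin{equation}\label{S}
\partial_aL(t,x,\theta(x),\rho^\theta)+b_a^\top U(p)+\Sigma_a^*\Big[\partial_xU(p)\Sigma^\theta(x)+\Big(0,\int\partial_\mu U(p,y)\sigma^{0,\theta}(y)\mu(dy)\Big)\Big]=0 .
\end{equation}

\begin{proposition}\label{feedback}
Equation \eqref{S} has a unique solution $\theta(t,\cdot,\mu)$. The function $\theta$ is continuous, $\Sigma^\theta$ is bounded, $|\theta(p)|\le C(1+|x|+|\mu|_1)$, and for all $\ell\ge0$
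\begin{equation}\label{thetaLip}
|\theta(p)-\theta(p')|\le C(1+N_\ell(t))(|p-p'|+\ell).
\end{equation}
For every $p$ we have $a^p_s=\theta(s,X^p_s,\mu_s)$, $ds\otimes\PP$-a.e. For every finite $q$,
\begin{equation}\label{mom}
\big\|\sup_s(|X^p_s|+|\mu_s|_1)\big\|_q\le C_q(1+|x|+|\mu|_1).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: solvability.} Pose \eqref{S} for an unknown in $L^2(\pi;\R^k)$, on any label space with $\cL_\xi=\mu$. Its left side is a Lipschitz map $\mathcal S$ on that space. The first term is $\kappa$-strongly monotone. The last term is monotone: use $\partial_xU\ge0$ on each column of $\Delta\sigma$, and the differential form of \eqref{monU} on each column of $\Delta\sigma^0$. Hence there is a unique solution. Once $\rho^\theta$ and the integral term are known, \eqref{S} is a strongly monotone equation in $\R^k$ for each $x$. As before, we obtain $\theta$ and the analogue of \eqref{res}, and the solution on any label space is $\theta(t,\xi,\mu)$.

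\emph{Step 2: estimates.} Write $\theta=(\alpha,\gamma)$ and $\theta_0=(\alpha,0)$. By Assumption \ref{Avol}, the $\gamma$-component of $\mathcal S(\theta_0)$ is bounded by $C$. Here we use that $U$ is bounded in the second case of Assumption \ref{Avol}(ii). Therefore
\[
\kappa\int|\gamma|^2d\mu\le-\int\mathcal S(\theta_0)\cdot(0,\gamma)\,d\mu\le C\int|\gamma|\,d\mu .
\]
Thus $\int|\gamma|^2d\mu\le C$ and $W_1(\rho^\theta,\rho^{\theta_0})\le C$. Repeating the argument in the equation for a single $x$ gives $|\gamma(x)|\le C$.

Put $n=1+N_\ell(t)$. Since $\Sigma^\theta$ is bounded, $\theta(t,x',\mu)$ has residual at most $Cn(|x-x'|+\ell)$ in the equation at $(t,x,\mu)$. This proves \eqref{thetaLip} for $\mu=\mu'$.

Now insert the function $\theta(t,\cdot,\mu')$ in the equation at $(t,\mu)$. Integrate the bound just proved, and the definition of $N_\ell$, against an optimal coupling of $\mu$ and $\mu'$. In each product we vary one factor at a time, and the other factor is bounded. So the residual is at most $Cn(W_1(\mu,\mu')+\ell)$ at every $x$, and \eqref{thetaLip} follows.

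Taking $\ell=1$ and using $|\theta(t,0,\delta_0)|\le C$ gives the growth bound. Continuity follows from the residual argument in Lemma \ref{linear}. The residuals now have linear growth, which suffices under $W_2$-convergence.

\emph{Step 3: identification.} Fix $p$. Let $s$ be an $L^2$-Lebesgue point of $Z^p$ and $a^p$, viewed with values in $L^2(\PP)$, and of $(a^y)_y$, viewed with values in $L^2(\mu\otimes\PP)$. Put $\beta_\delta=\bB_{s+\delta}-\bB_s$. Then $X^y_{s+\delta}-X^y_s=\Sigma(s,a^y_s)\beta_\delta+o(\sqrt\delta)$, both in $L^2(\PP)$ for $y=x$ and in $L^2(\mu\otimes\PP)$. The derivatives of $U$ are bounded and jointly continuous, and the increment of $\tilde B$ disappears under $\tilde\E$. Hence
\[
Y^p_{s+\delta}-U(s+\delta,X^p_s,\mu_s)=\hat Z_s\beta_\delta+o(\sqrt\delta)\quad\text{in }L^2(\PP),
\]
where, with the derivatives of $U$ taken at $(s,X^p_s,\mu_s)$,
\[
\hat Z_s=\partial_xU\,\Sigma(s,a^p_s)+\Big(0,\int\tilde\E\big[\partial_\mu U(\tilde X^y_s)\sigma^0(s,\tilde a^y_s)\big]\mu(dy)\Big).
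\]
Multiply by $\beta_\delta^\top/\delta$ and apply $\E_s$. The term $U(s+\delta,X^p_s,\mu_s)$ is $\mathcal F_s$-measurable and drops out. The left side tends to $Z^p_s$ in $L^1$, by \eqref{adj}. Thus $Z^p_s=\hat Z_s$.

Substitute this in \eqref{E}. For a.e.\ $(s,\omega^0)$, the map $(y,\omega^1)\mapsto a^y_s$ then solves \eqref{S} at $(s,\mu_s)$, on the label space with states $X^y_s$. Step 1 identifies the population control with the feedback, and then also $a^p_s$. Finally, \eqref{mom} follows from the linear growth of $\theta$, the boundedness of $\Sigma^\theta$, and Gronwall's inequality, applied pathwise first to $|\mu_s|_1$ and then to $|X^p_s|$.
\end{proof}

\section{Non-concentration of the control response}
Fix $t\le r\le r'\le T$. If $\Phi$ is a functional of the increments of $\bB$ after $t$, let $\check\Phi$ be its value when the increments on $[t,r]$ are replaced by an independent copy. Then $\check\Phi$ has the law of $\Phi$ and is independent of $\mathcal F_r$. This resampling is the decoupling used for BSDEs by Geiss--Ylinen \cite{GY}. We write $\|\cdot\|_S$ for the norm of $L^2(S\times\Omega,ds\otimes\PP)$.

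\begin{lemma}\label{resample}
(i) For every $p$ with time $t$, $\|X^p_{r'}-\check X^p_{r'}\|_2\le C\sqrt{r-t}$.

(ii) If $\Phi$ as above is a matrix with $|\Phi|\le C$, and $M=\Pi(I\varphi)_r$ with $\varphi\in\cA_t$, then
\[
|\E[\Phi^\top M]|\le C\big(\|\Phi-\check\Phi\|_2+\sqrt{r-t}\big)\|\varphi\|_{[t,r]} .
\]
\end{lemma}
\begin{proof}
(i) Put $u^y(s)=\|X^y_s-\check X^y_s\|_2$ and $\bar u=\int u^y\mu(dy)$. Then $\|W_1(\mu_s,\check\mu_s)\|_2\le\bar u(s)$. The volatility is bounded, so \eqref{thetaLip} with $\ell=1$ gives
\[
u^y(s)\le C\sqrt{s-t}+C\int_t^s(1+u^y+\bar u)\,ds',\qquad s\le r .
\]
Apply Gronwall's inequality to $\bar u$ and then to $u^y$. This gives $u^y(r)\le C\sqrt{r-t}$ for all $y$. After time $r$ the two noises agree, so the flow property and \eqref{L2} prove (i).

(ii) By independence, $\E[\Phi^\top M]=\E[(\Phi-\check\Phi)^\top M]+\E[\Phi]^\top\E[M]$. Moreover $\|M\|_2\le C\|\varphi\|_{[t,r]}$ and $|\E M|\le C\sqrt{r-t}\,\|\varphi\|_{[t,r]}$.
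\end{proof}

Fix $p=(t,x,\mu)$, $p'=(t,x',\mu')$ and a $W_1$-optimal coupling $\pi$ of $\mu,\mu'$. Write $\Xi^y=\Xi^{t,y,\mu}$ and $\bar\Xi^y=\Xi^{t,y,\mu'}$, with equilibrium flows $\rho$ and $\bar\rho$. For an interval $S$ put
\[
\cE(S):=\|\bar a^x-\bar a^{x'}\|_S+\int\|\bar a^y-\bar a^{y'}\|_S\,\pi(dy,dy')+\Big(\int\|a^y-\bar a^y\|_S^2\,\mu(dy)\Big)^{1/2}+\|a^x-\bar a^x\|_S .
\]
Clearly $\|a^p-a^{p'}\|_S\le\cE(S)$. By \eqref{L2} and Minkowski's inequality, non-overlapping intervals $S_j$ satisfy
\begin{equation}\label{budget}
\sum_j\cE(S_j)^2\le C|p-p'|^2 .
\end{equation}
The next lemma bounds the energy on an initial interval by the energy on the following interval. It uses the regularity of the derivatives of $U$ only at time $r'$.

\begin{lemma}\label{gap}
Suppose that $N(r')<\infty$, and put $\chi=\sqrt{r'-t}+N(r')\sqrt{r-t}$. Then
\[
\cE([t,r])\le CR,\qquad\text{where } R:=\cE([r,r'])+\chi|p-p'| .
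\]
\end{lemma}
\begin{proof}
Consider any pair $\Xi^q,\Xi^{q'}$ with initial time $t$. Let $\Delta$ denote differences, and put
\[
e=\|\Delta a\|_{[t,r]},\qquad g=\|\Delta a\|_{[r,r']},\qquad M=\Delta X_r-\Delta X_t .
\]
Then
\begin{equation}\label{elem}
\|M\|_2\le Ce,\qquad\|\Delta X_{r'}-\Delta X_t-M\|_2\le Cg,\qquad\|\Delta X\|_{[t,r]}\le C\chi|q-q'| .
\end{equation}
Test the difference of the two equations \eqref{E} with $\Delta a\,\mathbf 1_{[t,r]}$. The state component of $I(\Delta a\,\mathbf 1_{[t,r]})$ is $\Delta X_{s\wedge r}-\Delta X_t$, which equals $M$ after time $r$. With \eqref{L2}, this gives
\begin{equation}\label{test}
\begin{aligned}
\E\int_t^r\Delta\partial_aL\cdot\Delta a\,ds+\E[\Delta Y_{r'}\cdot M]
&=-\E\int_t^{r'}\Delta\partial_xL\cdot(\Delta X_{s\wedge r}-\Delta X_t)\,ds\\
&\le C\chi|q-q'|\,e .
\end{aligned}
\end{equation}

\emph{Step 1: varying the state.} Apply this to $\bar\Xi^y,\bar\Xi^{y'}$, and write $e^{y,y'},g^{y,y'}$ for $e,g$. By Remark \ref{rem}(i) and \eqref{elem}, the first term in \eqref{test} is at least $\kappa e^2-C\chi|y-y'|e$. Also $\Delta Y_{r'}=\Phi\,\Delta X_{r'}$, where
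\[
\Phi=\int_0^1\partial_xU\big(r',\lambda\bar X^y_{r'}+(1-\lambda)\bar X^{y'}_{r'},\bar\mu_{r'}\big)\,d\lambda .
\]
This matrix is bounded, and $\Phi M\cdot M\ge0$. Lemma \ref{resample}(i) gives $\|\Phi-\check\Phi\|_2\le CN(r')\sqrt{r-t}$. By \eqref{elem} and Lemma \ref{resample}(ii),
\[
\E[\Delta Y_{r'}\cdot M]\ge\E[\Phi(y-y')\cdot M]-Cge\ge-C(\chi|y-y'|+g)e .
\]
Hence $e^{y,y'}\le C(g^{y,y'}+\chi|y-y'|)$ for all $y,y'$. This bounds the first two terms of $\cE([t,r])$ by $CR$.

\emph{Step 2: changing the weights.} Apply \eqref{test} to $\Xi^y,\bar\Xi^y$, and write $e^y,g^y,M^y$. Here $\Delta X_t=0$ and $|q-q'|\le|p-p'|$. Let $\hat\rho$ be the conditional law of $(\bar\Xi^y)_y$ on the label space $(\R^d,\mu)$, with state marginals $\hat\mu_s$. We claim that for every $y$
\begin{equation}\label{test2}
\begin{aligned}
&\E\int_t^r\big(\partial_aL(s,\Xi^y_s,\rho_s)-\partial_aL(s,\bar\Xi^y_s,\hat\rho_s)\big)\cdot(a^y_s-\bar a^y_s)\,ds\\
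&\qquad+\E\big[\big(U(r',X^y_{r'},\mu_{r'})-U(r',\bar X^y_{r'},\hat\mu_{r'})\big)\cdot M^y\big]\le CRe^y .
\end{aligned}
\end{equation}
With $\bar\rho$ in place of $\hat\rho$, this follows from \eqref{test}. By Step 1 and \eqref{elem}, $\|W_1(\hat\rho,\bar\rho)\|_{[t,r]}\le CR$. So the replacement in the first term costs at most $CRe^y$.

For the second term, put $D^{w,w'}=\bar X^w_{r'}-\bar X^{w'}_{r'}$ and $X_\lambda^{w,w'}=\bar X^{w'}_{r'}+\lambda D^{w,w'}$. Let $m_\lambda$ be the conditional law of $X_\lambda$ under $\pi$. Then
\[
U(r',\bar X^y_{r'},\hat\mu_{r'})-U(r',\bar X^y_{r'},\bar\mu_{r'})=\int\tilde\E\big[Q^{w,w'}\tilde D^{w,w'}\big]\pi(dw,dw'),
\]
where $Q^{w,w'}=\int_0^1\partial_\mu U(r',\bar X^y_{r'},m_\lambda,\tilde X_\lambda^{w,w'})\,d\lambda$. Replacing $\tilde D^{w,w'}$ by $w-w'$ causes an error of $L^2$ norm at most $C\int(e^{w,w'}+g^{w,w'})\,d\pi\le CR$. What remains is $\int\Phi^{w,w'}(w-w')\,d\pi$, with $\Phi^{w,w'}=\tilde\E Q^{w,w'}$.

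Resample $\tilde B$ on $[t,r]$ as well. Jensen's inequality and Lemma \ref{resample}(i) give $\|\Phi^{w,w'}-\check\Phi^{w,w'}\|_2\le CN(r')\sqrt{r-t}$, uniformly in $y,w,w'$. By Lemma \ref{resample}(ii), the remaining term contributes at most $C\chi W_1(\mu,\mu')e^y$ when paired with $M^y$. This proves \eqref{test2}.

\emph{Step 3: the population.} Let $\mathbf e,\mathbf g$ be the $L^2(\mu)$ norms of $e^y,g^y$, and integrate \eqref{test2} against $\mu$. The flows $\rho,\hat\rho$ are the conditional laws of $\Xi,\bar\Xi$ on the same label space. By Assumption \ref{Amon} and \eqref{elem}, the first term is at least $\kappa\mathbf e^2-CR\mathbf e$.

In the second term, replace the population $X^y_{r'}$, together with its law, by $\bar X^y_{r'}+M^y$. By \eqref{elem} this costs at most $C\mathbf g\mathbf e$. The resulting expression is nonnegative by \eqref{monU}. Since $\mathbf g\le R$, we obtain $\mathbf e\le CR$.

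\emph{Step 4: the tagged agent.} By Step 3 and \eqref{elem},
\[
\|W_1(\rho,\hat\rho)\|_{[t,r]}+\|W_1(\mu_{r'},\hat\mu_{r'})\|_2\le CR .
\]
So in \eqref{test2} with $y=x$ we may replace $\hat\rho,\hat\mu_{r'}$ by $\rho,\mu_{r'}$. Repeating Step 3 with the pointwise monotonicity of $\partial_aL$ and $U$ gives $e^x\le CR$.
\end{proof}

For $\tau\in[0,T]$ and $\delta>0$, put $\tau^-=(\tau-\delta)\vee0$ and $\tau^+=(\tau+\delta)\wedge T$.

\begin{theorem}\label{nonconc}
Suppose that $N(s)<\infty$ for every $s\in(\tau,T]$, and let $\eps>0$. Then for all sufficiently small $\delta>0$,
\[
\|a^p-a^{p'}\|_{[t,\tau^+]}\le\eps|p-p'|\qquad\text{for all }p,p'\text{ with time }t\in[\tau^-,\tau^+].
\]
\end{theorem}
\begin{proof}
It suffices to find one such $\delta$. If $\tau=T$, use Lemma \ref{gap} with $r=r'=T$.

Let $\tau<T$, and fix an integer $n$. Choose successively $T-\tau\ge\delta_0>\delta_1>\dots>\delta_n=:\delta>0$ such that
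\[
\sqrt{2\delta_0}\le n^{-1/2},\qquad N(\tau+\delta_{j-1})\sqrt{2\delta_j}\le n^{-1/2}\quad(1\le j\le n).
\]
These numbers do not depend on $p,p'$. Given $p,p'$ with time $t\in[\tau^-,\tau^+]$, inequality \eqref{budget} provides an index $j$ with
\[
\cE([\tau+\delta_j,\tau+\delta_{j-1}])\le Cn^{-1/2}|p-p'| .
\]
Apply Lemma \ref{gap} with $r=\tau+\delta_j$ and $r'=\tau+\delta_{j-1}$. We have $r-t\le2\delta_j$ and $r'-t\le2\delta_0$, so $\chi\le2n^{-1/2}$. Hence $\cE([t,\tau^+])\le\cE([t,r])\le Cn^{-1/2}|p-p'|$. It remains to take $n$ large.
\end{proof}

Note that no rate is imposed on the possible growth of $N(s)$ as $s\downarrow\tau$.

\section{The uniform Lipschitz continuity of the feedback}
We need two elementary facts.

\begin{lemma}\label{two}
Fix $t$, and consider points $p,p'$ with time $t$.

(i) Suppose that $\sup_{[t,T]}N<\infty$ and $2\le q<\infty$. Then $\|\Xi^p-\Xi^{p'}\|_{\HH^q}\le C'|p-p'|$, where $C'$ depends only on the data, $q$ and this supremum.

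(ii) Let $[\,\cdot\,]:\HH\to[0,\infty]$ be a lower semicontinuous seminorm such that $[\Xi^p-\Xi^{p'}]\le c|p-p'|$ for all $p,p'$. Then $[J^pe]\le c$ and $[\Gamma^{p,y}e]\le c$ for all $p,y$ and all unit vectors $e$.
\end{lemma}
\begin{proof}
(i) Let $\pi$ be a $W_1$-optimal coupling of $\mu,\mu'$. Put
\[
u^{y,y'}(s)=\big\|\sup_{r\le s}|X^{t,y,\mu}_r-X^{t,y',\mu'}_r|\big\|_q,\qquad\bar u=\int u^{y,y'}d\pi .
\]
These are finite by \eqref{mom}. The Burkholder--Davis--Gundy (BDG) inequality, \eqref{thetaLip} with $\ell=0$, and Gronwall's inequality give $u^{y,y'}(s)\le C'|y-y'|+C'(\int_t^s\bar u^2dr)^{1/2}$. Integrate against $\pi$ and apply Gronwall's inequality again. We get $\bar u\le C'W_1(\mu,\mu')$, and hence $u^{x,x'}\le C'|p-p'|$. The controls are estimated by \eqref{thetaLip}.

(ii) The process $J^pe$ is a limit in $\HH$ of difference quotients. For $\Gamma$, let $\mu^w=(1-w)\mu+w\delta_y$ and move the added mass from $y$ to $y+\eps e$. The $W_1$ distance is at most $w|\eps|$, and the derivative in $\eps$ is $w\Gamma^{(t,x,\mu^w),y}e$. Hence $[\Gamma^{(t,x,\mu^w),y}e]\le c$. Let $w\to0$.
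\end{proof}

\begin{theorem}\label{Lip}
We have $\sup_{[0,T]}N<\infty$. Consequently $\theta$ is Lipschitz in $x$ and $W_1$-Lipschitz in $\mu$, uniformly in time, and $\theta$ is regular.
\end{theorem}
\begin{proof}
Let $\tau=\inf\{t\in[0,T]:\sup_{[t,T]}N<\infty\}$. The set contains $T$. Let $\eps>0$ be small, to be fixed below, and take $\delta\le\eps^2$ from Theorem \ref{nonconc}. Then $\sup_{[\tau^+,T]}N<\infty$. We shall show that $N$ is bounded on $[\tau^-,\tau^+]$. This forces $\tau=0$ and proves the theorem.

Constants $C'$ may depend on $\sup_{[\tau^+,T]}N$, while constants $C$ do not. Neither depends on $\ell$. For $\ell>0$ put $\bar N_\ell=\sup_{[\tau^-,\tau^+]}N_\ell$, which is finite. All points below have the same time $t\in[\tau^-,\tau^+]$.

\emph{Step 1: fourth moments.} For a pair $p,p'$ put
\[
D=\sup_{[t,\tau^+]}|\Delta X_s|,\qquad D_0=\sup_{[t,\tau^+]}W_1(\mu_s,\mu'_s),\qquad Q=\int_t^{\tau^+}|\Delta a_s|^2ds .
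\]
All their moments are finite by \eqref{mom}. The flow property and Theorem \ref{nonconc} give
\[
\E_s\int_s^{\tau^+}|\Delta a_r|^2dr\le\eps^2\big(|\Delta X_s|+W_1(\mu_s,\mu'_s)\big)^2,\qquad t\le s\le\tau^+ .
\]
As in the classical energy inequality for increasing processes \cite{Garsia},
\[
\E Q^2=2\E\int_t^{\tau^+}|\Delta a_s|^2\,\E_s\Big[\int_s^{\tau^+}|\Delta a_r|^2dr\Big]ds\le2\eps^2\,\E[Q(D+D_0)^2].
\]
Thus $\|Q^{1/2}\|_4\le\sqrt2\,\eps\|D+D_0\|_4$. By BDG, $\|D\|_4\le|x-x'|+C\eps\|D+D_0\|_4$. If $C\eps\le\frac14$, it follows that
\[
\|D\|_4\le\tfrac43|x-x'|+\tfrac13\|D_0\|_4 .
\]
Integrate in $(x,x')$ against an optimal coupling of $\mu,\mu'$. By Minkowski's inequality, the integrated left side dominates $\|D_0\|_4$. So $\|D_0\|_4\le2W_1(\mu,\mu')$, and $\|D+D_0\|_4\le C|p-p'|$.

Define
\[
[\zeta]_-=\Big\|\Big(\int_t^{\tau^+}|\zeta_s|^2ds\Big)^{1/2}\Big\|_4,\qquad[\zeta]_+=\|\zeta\mathbf 1_{[\tau^+,T]}\|_{\HH^4}.
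\]
Since $\delta\le\eps^2$, we have proved $[\Delta\Xi]_-\le C\eps|p-p'|$. The flow property at $\tau^+$ and Lemma \ref{two}(i) give $[\Delta\Xi]_+\le C'|p-p'|$. Both seminorms are lower semicontinuous by Fatou's lemma. By Lemma \ref{two}(ii), every column $\zeta$ of any $J$ or $\Gamma$ with initial time $t$ satisfies
\begin{equation}\label{small}
[\zeta]_-\le C\eps,\qquad[\zeta]_+\le C' .
\end{equation}

\emph{Step 2: the coefficients.} By \eqref{thetaLip} and Step 1,
\[
\Big\|\operatorname*{ess\,sup}_{t\le s<\tau^+}|\Delta\Xi_s|\Big\|_4\le C(1+\bar N_\ell)(|p-p'|+\ell),\qquad[\Delta\Xi]_+\le C'|p-p'| .
\]
Integration against an optimal coupling gives the same bounds for $W_1(\rho_s,\rho'_s)$. The functions $\partial_zf$ and $\partial_\rho f$ are Lipschitz in their spatial variables and $W_1$-Lipschitz in $\rho$. Split the time integral at $\tau^+$ and use H\"older's inequality. For every $\zeta$ as in \eqref{small}, we obtain
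\begin{equation}\label{prod}
\begin{gathered}
\|(A^p-A^{p'})\zeta\|+\|(K^{p,y}-K^{p',y'})\zeta\|\le\Theta\,(|p-p'|+|y-y'|+\ell),\\
\text{where }\ \Theta:=C\eps(1+\bar N_\ell)+C' .
\end{gathered}
\end{equation}

\emph{Step 3: the derivatives.} The difference $J^p-J^{p'}$ has columns in $I\cA_t$. By \eqref{JG}, it solves \eqref{Lin} at $p$ with $\iota=0$ and source $(A^p-A^{p'})J^{p'}$. Therefore
\[
\|J^p-J^{p'}\|\le C\Theta(|p-p'|+\ell).
\]
For fixed $(\mu,y)$, the difference $\Gamma^{x,y}-\Gamma^{x',y}$ solves the same equation with source
\[
(A^x-A^{x'})\Gamma^{x',y}+\int(K^{x,w}-K^{x',w})\Gamma^{w,y}\mu(dw)+(K^{x,y}-K^{x',y})J^y .
\]
So its norm is at most $C\Theta(|x-x'|+\ell)$.

Finally, mark the objects at $(t,\mu')$ with a bar, and let $\pi$ be an optimal coupling of $\mu,\mu'$. The map $x\mapsto\Gamma^{x,y}-\bar\Gamma^{x,y'}$ solves \eqref{Lin} at $(t,\mu)$ with $\iota=1$ and source
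\[
\begin{aligned}
&(A^x-\bar A^x)\bar\Gamma^{x,y'}+K^{x,y}(J^y-\bar J^{y'})+(K^{x,y}-\bar K^{x,y'})\bar J^{y'}\\
&\quad+\int\Big[K^{x,w}(\bar\Gamma^{w,y'}-\bar\Gamma^{w',y'})+(K^{x,w}-\bar K^{x,w'})\bar\Gamma^{w',y'}\Big]\pi(dw,dw').
\end{aligned}
\]
By \eqref{prod} and the two bounds just obtained, this source has norm at most $C\Theta(W_1(\mu,\mu')+|y-y'|+\ell)$, uniformly in $x$. By Lemma \ref{linear}, so does $\Gamma^{x,y}-\bar\Gamma^{x,y'}$.

The expressions integrated in \eqref{DU} are those in \eqref{JG}, so the same decompositions bound their differences. Hence $N_\ell(t)\le C\Theta$ for every $t\in[\tau^-,\tau^+]$, that is,
\[
\bar N_\ell\le C\eps(1+\bar N_\ell)+C' .
\]
Here $C$ depends only on $T$ and the data. We may therefore fix $\eps$ at the outset so that Step 1 applies and $C\eps\le\frac12$. Since $\bar N_\ell$ is finite, $\bar N_\ell\le1+2C'$. Let $\ell\downarrow0$.
\end{proof}

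\section{Global well-posedness of the master equation}
Theorem \ref{Lip} provides the integrability needed to differentiate \eqref{JG}.

\begin{lemma}\label{second}
$J$ and $\Gamma$ belong to $\cC^1_b(\HH)$.
\end{lemma}
\begin{proof}
By Theorem \ref{Lip} and Lemma \ref{two}, the difference quotients of $\Xi$, as well as $J$ and $\Gamma$, are bounded in $\HH^8$. By \eqref{mom}, $\Xi$ is locally bounded in $\HH^8$. Interpolation with Proposition \ref{first} gives $\Xi\in\cC^1_b(\HH^4)$. In particular, $J$ and $\Gamma$ are bounded and continuous in $\HH^4$.

By Assumption \ref{Areg} and the chain rule, the coefficients $\partial_zf(\Xi^x,\rho)$ and $\partial_\rho f(\Xi^x,\rho,\tilde\Xi^y)$ are of class $\cC^1_b$ with values in $L^4$. Hence $A$ and $K$ are of class $\cC^1_b$ as operators from $\HH^4$ to $\HH$.

It now suffices to prove the following claim: if $g\in\cC^1_b(\HH)$ is bounded, and $v=\sS_\iota g$ is bounded and continuous in $\HH^4$, then $v\in\cC^1_b(\HH)$. Indeed, the claim applies first to $J$. It then applies to $\Gamma$, whose source $K^{x,y}J^y$ is in $\cC^1_b(\HH)$ by the product rule.

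To prove the claim, move $(x,\xi,w)$ to $(x+\eps e,\xi+\eps\eta,w+\eps e')$ in the expression
\[
A^xv^x+\iota\int K^{x,\xi}v^\xi\,d\pi+g^x ,
\]
keeping the processes $v^x$ and $v^\xi$ frozen. The derivative at $\eps=0$ is $g_1^xe+g_2^xe'+\int g_3^{x,\xi}\eta\,d\pi$, where
\[
\begin{aligned}
g_1^x&=(\partial_xA^x)v^x+\iota\int(\partial_xK^{x,y})v^y\mu(dy)+\partial_xg^x,\qquad g_2^x=\partial_wg^x,\\
g_3^{x,y}&=(\partial_\mu A^x(y))v^x+\iota(\partial_yK^{x,y})v^y+\iota\int(\partial_\mu K^{x,y'}(y))v^{y'}\mu(dy')+\partial_\mu g^x(y).
\end{aligned}
\]
These are bounded and continuous in $\HH$. By Lemma \ref{linear}, so are
\[
v_1=\sS_0g_1,\qquad v_2=\sS_\iota g_2,\qquad v_3^{\cdot,y}=\sS_\iota\big[g_3^{\cdot,y}+\iota K^{\cdot,y}v_1^y\big].
\]
Put $\dot v^{x,e}=v_1^xe+v_2^xe'+\int v_3^{x,\xi}\eta\,d\pi$. Adding the three equations gives
\[
I_t^*\Big[A^x\dot v^{x,e}+\iota\int K^{x,\xi}\dot v^{\xi,\eta}d\pi+g_1^xe+g_2^xe'+\int g_3^{x,\xi}\eta\,d\pi\Big]=0 .
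\]
Since $A$ and $K$ are strongly continuous on $\HH$, the processes $v+\eps\dot v$ solve the perturbed equation with residual $o(\eps)$. This holds for the tagged agent and, by dominated convergence, in $L^2(\pi)$. The residual estimate shows that $\partial_xv=v_1$, $\partial_wv=v_2$ and $\partial_\mu v=v_3$.
\end{proof}

\begin{proposition}\label{VC2}
The value function belongs to $\cC^2$, and $\partial_xV=U$.
\end{proposition}
\begin{proof}
We have $V(p)=\E\int F(\Xi^p,\rho^{t,\mu})\,d\fm$. This is continuous, because $F$ has at most quadratic growth. Put $k^{x,y}=\partial_\rho F(\Xi^x,\rho,\tilde\Xi^y)$ and $k^{x,y}[\zeta]=\E\tilde\E\int k^{x,y}\cdot\tilde\zeta\,d\fm$. In the notation of Proposition \ref{first}, the derivative \eqref{C1} of $V$ is
\[
\langle f(\Xi^x,\rho),\zeta^{x,e}\rangle+\int k^{x,\xi}[\zeta^{\xi,\eta}]\,d\pi .
\]
Since $\zeta^{x,e}-(e,0)\in I\cA_t$, equation \eqref{E} shows that the first term equals $U(p)\cdot e$. Therefore
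\[
\partial_xV=U,\qquad\partial_\mu V(y)=k^{x,y}[J^y]+\int k^{x,w}[\Gamma^{w,y}]\,\mu(dw).
\]
By Assumption \ref{Areg} and Proposition \ref{first}, $k$ is of class $\cC^1_b$ with values in $L^2$, and it has linear growth. The maps $J$ and $\Gamma$ are bounded, and they are in $\cC^1_b(\HH)$ by Lemma \ref{second}. The product rule shows that $\partial_\mu V$ has linear growth and belongs to $\cC^1$. We already know that $U\in\cC^1_b$.
\end{proof}

\begin{theorem}\label{main}
Let Assumptions \ref{Areg}, \ref{Amon} and \ref{Avol} hold, and let $T>0$ be arbitrary. Then the master equation \eqref{ME} has a unique classical solution $(V,\theta)$. Moreover:

(i) At every $(t,\mu)$ the game has a unique MFE. It is generated by the feedback $\theta$, and its value is $V$.

(ii) $V(t,\cdot,\cdot)$ is displacement monotone, and $\partial_{xx}V$ and $\partial_\mu\partial_xV$ are bounded. These two derivatives and $\theta$ are Lipschitz in the spatial variables and $W_1$-Lipschitz in $\mu$, uniformly in $t$.
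\end{theorem}
\begin{proof}
Let $V$ be the value function, and let $\theta$ be the feedback of Proposition \ref{feedback}. Statements (i) and (ii) follow from Section 3, Theorem \ref{Lip} and Proposition \ref{VC2}.

\emph{Existence.} Since $\partial_{xx}V\ge0$, the function $a\mapsto h^{V,\theta}(p;a)$ is convex. Its first order condition at $a=\theta(p)$ is \eqref{S}. So $\theta(p)$ is a minimizer.

For $s>t$, the flow property gives
\[
V(t,x,\mu)=\E\Big[\int_t^sL(r,\Xi^p_r,\rho_r)\,dr+V(s,X^p_s,\mu_s)\Big].
\]
Apply \eqref{Ito} to the time independent function $\varphi=V(s,\cdot,\cdot)$. We obtain
\[
V(t,x,\mu)-V(s,x,\mu)=\E\int_t^s\big(h^{\varphi,\theta}(\cdot\,;\theta)+\cM^\theta\varphi\big)(r,X^p_r,\mu_r)\,dr .
\]
The integrand is a continuous function of $(s,r,X^p_r,\mu_r)$. Since $\Sigma^\theta$ is bounded, it is bounded by $C(1+|X^p_r|^2+|\mu_r|_2^2)$, whose supremum over $r$ is integrable by \eqref{mom}.

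Divide by $s-t$ and let $s\downarrow t$. We find that $V$ has the right derivative $-h^{V,\theta}(\cdot\,;\theta)-\cM^\theta V$ in time. Both $V$ and this right derivative are continuous. Hence $\partial_tV$ exists and is continuous, and \eqref{ME} holds.

\emph{Uniqueness.} Let $(V',\theta')$ be a classical solution. Let a population follow $\theta'$ from $(t,\mu)$, with conditional law $\rho'$ and state marginals $\mu'_s$. Take a trajectory $(X,a)$ from $(t,x)$ with bounded volatility. By \eqref{Ito} and \eqref{ME},
\[
\mathcal J(t,x;\rho',a)-V'(t,x,\mu)=\E\int_t^T\Big[h^{V',\theta'}(s,X_s,\mu'_s;a_s)-\min_{a'}h^{V',\theta'}(s,X_s,\mu'_s;a')\Big]ds\ge0,
\]
with equality for the feedback $\theta'$. Bounded controls are dense in $\cA_t$, and the cost is continuous. So $\theta'$ is optimal from every $x$, and it generates an MFE with value $V'$. Uniqueness of the MFE gives $V'=V$. Then $\theta'$ solves \eqref{S}, so $\theta'=\theta$.
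\end{proof}

The monotonicity can be relaxed by a quadratic change of unknown, an idea used in \cite{BM}.

\begin{corollary}
Let $P$ be a $C^1$ function on $[0,T]$ with values in the symmetric matrices. Suppose that the three assumptions hold for
\[
L^P=L-\tfrac12x\cdot\dot Px-Px\cdot b-\tfrac12\Sigma:P\Sigma,\qquad G^P=G+\tfrac12x\cdot P(T)x .
\]
Then the master equation with data $(L,G)$ has a unique classical solution.
\end{corollary}
\begin{proof}
By direct substitution, $(V,\theta)$ solves \eqref{ME} for $(L,G)$ if and only if $(V+\frac12x\cdot P(t)x,\theta)$ solves it for $(L^P,G^P)$.
\end{proof}

\begin{remark}
Take $b=a$, constant volatilities and $P=\lambda\,\mathrm{Id}$. The two inequalities of Assumption \ref{Amon} for $(L^P,G^P)$ are then the Lagrangian form of the displacement $\lambda$-monotonicity in \cite{MZprop,LLMS}. The corollary covers this case with arbitrary, possibly vanishing, noise.
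\end{remark}

\end{document}
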